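\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\cL}{\mathcal L}
\newcommand{\oRe}{\operatorname{Re}}
\newcommand{\oIm}{\operatorname{Im}}
\newcommand{\ep}{\epsilon}
\newcommand{\se}{\mathsf e}
\newcommand{\sh}{\mathsf h}
\newcommand{\spp}{\mathsf p}
\newcommand{\sr}{\mathsf r}
\newcommand{\su}{\mathsf u}
\newcommand{\sw}{\mathsf w}
\newcommand{\sx}{\mathsf x}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Large solitary waves of the Euler-Poisson system]
{Stability and instability of large amplitude solitary waves for the isothermal Euler-Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the linear stability of solitary waves of the isothermal Euler-Poisson system without assuming that the amplitude is small. For every temperature ratio $K>0$, we show that the derivative of the momentum with respect to the speed tends to $-\infty$ as the waves approach the peaked wave, and that all waves near this end of the branch have a positive eigenvalue. For large $K$ we determine the stability of the entire branch. There is a single critical speed. Below it the waves are asymptotically linearly stable, in the optimal range of exponential weights, and above it they have exactly one unstable eigenvalue. The main step is a virial estimate which excludes nonzero imaginary zeros of the Evans function, uniformly up to the peaked wave.
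\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the isothermal Euler-Poisson system on the line,
\begin{equation}\label{EP}
\left\{\begin{aligned}
&\partial_t n+\partial_x((1+n)u)=0,\\
&\partial_t u+u\partial_xu+K\partial_x\log(1+n)=-\partial_x\phi,\\
&-\partial_x^2\phi=1+n-e^\phi.
\end{aligned}\right.
\end{equation}
It describes ions of density $1+n$ and velocity $u$, coupled to Boltzmann electrons through the potential $\phi$. The constant $K>0$ is the ion temperature divided by the electron temperature.

By \cite{CDMS,BK19}, smooth solitary waves $(n_c,u_c,\phi_c)(x-ct)$ exist for
\[
\mathsf V:=\sqrt{1+K}<c<c_K:=\sqrt K\,\rho_K,
\]
where $\rho_K>\mathsf V/\sqrt K$ solves
\begin{equation}\label{rhoK}
\rho^K\big(1+K(\rho-1)^2\big)=\exp\big(K(\rho^2-1)/2\big).
\end{equation}
The profiles are even, positive, decreasing for $x>0$, and exponentially decaying. They are close to KdV solitons when $c$ is near $\mathsf V$ \cite{BK19}, and the branch ends at $c=c_K$ in a wave with a peak \cite{BMW}.

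Bae and Kwon \cite{BK} proved asymptotic linear stability in exponentially weighted spaces for $c$ sufficiently close to $\mathsf V$, following the approach of Pego and Weinstein \cite{PW94,PW97}. Their result underlies the conditional nonlinear stability theorem of Bae, Cuccagna and Maeda \cite{BCM}. Rousset and Sun \cite{RS} proved transverse stability in three dimensions, and Haragus and Scheel \cite{HS} treated the case $K=0$. All of these theorems concern small waves. For large waves, \cite{BK} contains an instability criterion in terms of the momentum
\[
Q(c)=\int_{\mathbb R}n_cu_c\,dx.
\]
The computations reported there indicate that $Q$ is increasing, so that the criterion would never apply. To our knowledge, neither stability nor instability has been proved beyond the small amplitude regime.

It is natural to ask whether every smooth solitary wave is stable. We show that the answer is negative for every $K>0$, and for large $K$ we find exactly which waves are stable.

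\subsection{Main results}
In the frame of the wave, the linearization of \eqref{EP} is $\partial_tY=\cL Y$, where $Y=(\tilde n,\tilde u)^T$ and
\[
\cL Y=-\partial_x\left[LY+\begin{pmatrix}0\\(-\partial_x^2+e^{\phi_c})^{-1}\tilde n\end{pmatrix}\right],\qquad
L=\begin{pmatrix}u_c-c&1+n_c\\ \frac K{1+n_c}&u_c-c\end{pmatrix}.
\]
Let $L^2_\beta$ and $H^1_\beta$ have the norms $\|e^{\beta x}f\|_{L^2}$ and $\|e^{\beta x}f\|_{H^1}$. We consider $\cL$ on $(L^2_\beta)^2$ with domain $(H^1_\beta)^2$, and we put
\[
\kappa=\sqrt{1-(c^2-K)^{-1}}\in(0,1).
\]

\begin{theorem}[Instability near the peaked wave]\label{T1}
Let $K>0$. As $c\uparrow c_K$,
\begin{equation}\label{logQ}
Q'(c)=-C_K\log\frac1{c_K-c}+O(1),\qquad
C_K=\frac{\sqrt K\,(c_K^2-K-1)^2(\rho_K-1)^{3/2}}{\sqrt2\,\rho_K\,\big(1-K(\rho_K-1)\big)^{5/2}}>0.
\end{equation}
For every $c$ with $Q'(c)<0$, the operator $\cL$ has a positive eigenvalue in $(L^2_\beta)^2$, $0\le\beta<\kappa$. In particular, all solitary waves with speed sufficiently close to $c_K$ are linearly unstable.
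\end{theorem}

\begin{theorem}[The whole branch]\label{T2}
There is an absolute constant $K_0$ such that, for $K\ge K_0$, the function $Q'$ has exactly one zero $c_*\in(\mathsf V,c_K)$ and the following holds. Let $c\in(\mathsf V,c_K)$ and $0<\beta<\kappa$. The spectrum of $\cL$ on $(L^2_\beta)^2$ in $\{\oRe\lambda\ge0\}$ consists of
\begin{enumerate}[(i)]
\item the eigenvalue $0$ with algebraic multiplicity two, if $c<c_*$;
\item the eigenvalue $0$ with algebraic multiplicity three, if $c=c_*$;
\item the eigenvalue $0$ with algebraic multiplicity two and one simple eigenvalue $\lambda_c>0$, if $c>c_*$.
\end{enumerate}
If $\mathcal P$ is the spectral projection for these eigenvalues, then
\begin{equation}\label{decay}
\|e^{t\cL}(I-\mathcal P)\|_{(L^2_\beta)^2\to(L^2_\beta)^2}\le C_1e^{-C_2t},\qquad t\ge0,
\end{equation}
with $C_1,C_2>0$ depending on $K,c,\beta$. The spectrum on $(L^2)^2$ is $i\mathbb R$ for $c\le c_*$, and $i\mathbb R\cup\{\pm\lambda_c\}$ for $c>c_*$.
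\end{theorem}

Case (i) extends the main theorem of \cite{BK} to the largest possible interval of speeds. The range of weights is also optimal, since for $\kappa\le\beta<1$ the essential spectrum meets $[0,\infty)$. We have not computed $K_0$, and for $K<K_0$ we do not settle the stability of waves of intermediate amplitude.

The unstable interval can be very short. As $K\to\infty$ we shall see that $c_K^2-K\to4/3$ and $c_*^2-K\to A_*$, where $A_*$ solves an explicit equation and $4/3-A_*\approx4.4\times10^{-6}$. An interval of this size is easily missed numerically. In this limit the rescaled profiles are those of the Fornberg-Whitham equation. For that scalar equation, Deng, Lafortune and Liu \cite{DLL} found a critical speed below $4/3$ and proved orbital stability below it. A variational proof of that kind is not available for \eqref{EP}, because the Hessian of the Hamiltonian has infinitely many directions of each sign.

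For the same reason, the main difficulty in Theorem \ref{T2} is to prevent eigenvalues from crossing the imaginary axis away from the origin. We write the eigenvalue problem in terms of the displacements of ions and electrons, and we express the Evans function as a quadratic form in their values at the crest. This form is then bounded from below by means of a virial functional on a half-line. The principal part of the functional is modelled on Martel's identity for the dual linearized KdV flow \cite{Martel}, whose weight is the logarithmic derivative of the profile. We add terms that control both acoustic families, with constants that remain bounded as the crest becomes sonic. The Evans function framework is that of \cite{PW92,BK}.

Section \ref{S2} studies the profiles and the momentum. Section \ref{S3} sets up the spectral problem and states two estimates, which are proved in Section \ref{S4}. Theorems \ref{T1} and \ref{T2} are proved in Sections \ref{S5} and \ref{S6}, and Section \ref{S7} discusses what remains open. Two computations are placed in the Appendix.

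\section{Solitary waves for the Euler-Poisson system}\label{S2}

\subsection{The profile equations}
We write
\begin{gather*}
\rho=1+n_c,\quad v=1/\rho,\quad q=1-v,\quad N=e^{\phi_c},\quad E=-\partial_x\phi_c,\\
A=c^2-K,\qquad a=c^2-K\rho^2,\qquad \chi=(Nv-1)/q.
\end{gather*}
The traveling wave equations give $u_c=cq$ and $\phi_c=\frac{c^2}2(1-v^2)+K\log v$. Thus $\rho,N,a,\chi$ are explicit functions of $(q,c)$, and $\partial_q\phi_c=va$. Along the wave $a>0$ \cite[Section 2]{BK}.

We use the mass coordinate $\tau=-\int_0^x\rho\,dx$. Except on $Q$, a prime denotes $d/d\tau=-v\partial_x$. On $\tau\le0$ the function $q$ increases from $0$ to its crest value $q_*$, and
\begin{equation}\label{prof}
aq'=E,\quad E'=\chi q,\quad \tfrac12E^2=g:=N-1-c^2q+K(\rho-1),\quad \partial_qg=\chi aq.
\end{equation}
Here $q_*$ is the first positive zero of $g$. It is smaller than the sonic value $q_s$, at which $a=0$.

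We have $\partial_q(Nv)=N(v^2a-1)$, and $v^2a$ is decreasing in $q$. Hence $\chi$, which equals $A-1>0$ at $q=0$, changes sign at most once. At $q=q_s$ we have $g=N-1-K(\rho-1)^2$, so \eqref{rhoK} says that $g(q_s)=0$. Whenever $g(q_s)=0$ and $A>1$, it follows that $g>0$ on $(0,q_s)$ and that, at $q=q_s$,
\begin{equation}\label{sonic}
\begin{gathered}
\chi=K(\rho-1)-1<0,\qquad N(1+v)-2=q(A-1),\\
\frac{d}{dc}\,g(q_s)=cq\big(N(1+v)-2\big)=cq^2(A-1)>0.
\end{gathered}
\end{equation}
The last inequality shows that $c_K$ is the only such speed.

Put $\iota=1/K$, $y=2Kq$ and $H=2g/q^2$. Since $\phi_c=\frac\iota2\int_0^yva\,dy$, the functions $a,\chi,H$ are real analytic in $(y,A,\iota)$, also at $\iota=0$. There
\begin{equation}\label{limit}
a=A-y,\qquad \chi=A-1-\frac y2,\qquad H=A(A-1)-\Big(A-\frac23\Big)y+\frac{y^2}4.
\end{equation}
At the sonic point $y=A$, this $H$ equals $A(A/4-1/3)$. By the implicit function theorem, $A_K:=c_K^2-K$ is analytic in $\iota\ge0$ and equals $4/3$ at $\iota=0$.

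\subsection{Uniform bounds for large $K$}
On $\tau\le0$ define
\[
\mu=\frac Eq,\qquad \gamma=\frac\mu a,\qquad m=-\mu',\qquad \delta=\frac\chi N,\qquad b=\frac vN,\qquad b_1=\frac b{1+\delta}.
\]
From \eqref{prof} we obtain
\begin{equation}\label{ids}
q'=\gamma q,\quad m=\mu\gamma-N\delta,\quad (1+\delta)q=1-\frac1N,\quad \delta'=(1+\delta)(\mu b_1-\gamma).
\end{equation}

\begin{lemma}\label{Lprof}
Let $\ep=K^{-1/2}$ be sufficiently small. The following hold uniformly for $c\in(\mathsf V,c_K)$ and $\tau\le0$.
\begin{enumerate}[(a)]
\item $1<A\le\frac43+O(\ep^2)$ and $0<y\le A+O(\ep^2)$. Up to errors $O(\ep^2y)$, we have $\rho=N=1$, $a=A-y$ and $1+\delta=A-y/2$.
\item $\gamma'\le0$ and $\gamma^2\le\kappa^2\le\frac14+O(\ep^2)$. Moreover $a',\delta'\le0$, and both are $O(y)$.
\item $\frac16-O(\ep^2)\le m/y\le\frac14+O(\ep^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{limit}, analyticity, and the exact values at $y=0$.

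For (b) we regard all quantities as functions of $q$. Differentiation gives
\begin{align*}
-\partial_q^2(Nv)&=Nv\big(2c^2-a(v^2a-1)\big)=2K+O(1),\\
-\partial_q^3(Nv)&=2K(3a-2)+O(1)\le4K+O(1).
\end{align*}
Since $\chi(q)=\int_0^1(\partial_q(Nv))(tq)\,dt$, we get $-\chi_q=K+O(1)$ and $-\chi_{qq}\le\frac43K+O(1)$. Let $k=qa$. Then $-k_{qq}=K\rho^3(4+6q\rho)$ has logarithmic derivative at least $3$. Therefore $\Gamma=\chi_q/k_{qq}$ is decreasing.

Set $W=k^2(\gamma^2k_q-\chi)$. From $\gamma^2k^2=2g$ and $g_q=\chi k$ we find
\[
(\gamma^2)_q=-2W/k^3,\qquad W_q=k^2|k_{qq}|(\Gamma-\gamma^2),\qquad W(0)=0.
\]
Suppose that $W<0$ on a maximal interval $(q_0,q_1)\subset(0,q_*)$. On this interval $\gamma^2$ increases, so $\Gamma-\gamma^2$ decreases. As $W(q_0)=0$, the function $\Gamma-\gamma^2$ is negative at points arbitrarily near $q_0$, and hence on the whole interval. Thus $W$ decreases and $q_1=q_*$. This is impossible, because $\gamma(q_*)=0$. So $\gamma$ is nonincreasing in $q$, and its limit at $q=0$ is $\kappa$. The claims on $a'$ and $\delta'$ follow from $y'=\gamma y$, $\partial_ya=-\rho^3$ and $\partial_y\delta=-\frac12+O(\ep^2)$.

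Finally, $q^2m=2g/a-\chi q^2$, so that
\[
(q^2m)_q=q^2(-\chi_q-\gamma^2a_q)=Kq^2\big(1+2\gamma^2+O(\ep^2)\big).
\]
Integrating from $0$ and using (b) proves (c).
\end{proof}

\subsection{The momentum}
\begin{proposition}\label{Pmom}
Formula \eqref{logQ} holds for every $K>0$. If $K$ is large, there is $c_*$ such that $Q'>0$ on $(\mathsf V,c_*)$ and $Q'<0$ on $(c_*,c_K)$.
\end{proposition}

\begin{proof}
Let $y_*=2Kq_*$. Since $Q=c\int_{\mathbb R}q^2\,d\tau$, we have
\begin{equation}\label{QM}
Q=\frac c{2K^2}M,\qquad M(A,\iota)=\int_0^{y_*}\frac{ya}{\sqrt H}\,dy,\qquad
Q'=\frac{c^2}{K^2}\Big(\partial_AM+\frac{\iota M}{2(1+\iota A)}\Big).
\end{equation}

\emph{Step 1: the peaked end.} This step is locally uniform in $\iota\in[0,\infty)$, including $\iota=0$. Let $G=y^2H/2=4K^2g$, so that $\partial_yG=\chi ay$, and let $y_s$ be the sonic point. By \eqref{sonic}, at $A=A_K$ and $y=y_s$,
\begin{equation}\label{peakdata}
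\partial_y^2G=|\chi|y\rho^3,\qquad \frac d{dA}G(y_s)=\frac{y^2(A-1)}2,\qquad
\partial_y\Big(\frac y{-\chi}\Big)=\frac{2-N(1+v)}{q\chi^2}=-\frac{A-1}{\chi^2}.
\end{equation}
For $A<A_K$ near $A_K$, choose an analytic coordinate $\theta$ near $y_s$, decreasing in $y$, such that $G=G(y_s)+\theta^2/2$. The crest is at $\theta=\theta_0$, where $\theta_0^2=-2G(y_s)$ is comparable to $A_K-A$.

Split $M$ with a smooth cutoff equal to one near $\theta=0$. The part away from $y_s$ is smooth in $A$ up to $A_K$, because $H>0$ there. Let $\Upsilon(\theta,A)$ be the cutoff times $y/(-\chi)$. The remaining part is
\[
\int_{\theta_0}^\infty\frac{\Upsilon(\theta,A)\,\theta\,d\theta}{\sqrt{\theta^2-\theta_0^2}}
=\int_0^\infty\Upsilon\Big(\sqrt{t^2+\theta_0^2},A\Big)\,dt.
\]
It is bounded, and its derivative in $A$ is
\[
-\frac{dG(y_s)}{dA}\,\partial_\theta\Upsilon(0,A)\log\frac1{\theta_0}+O(1).
\]
Since $\partial_\theta=-(\partial_y^2G)^{-1/2}\partial_y$ at $\theta=0$, \eqref{peakdata} gives
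\begin{equation}\label{logM}
\partial_AM=-\frac{(A-1)^2y^{3/2}}{4|\chi|^{5/2}\rho^{3/2}}\bigg|_{A=A_K,\,y=y_s}\log\frac1{A_K-A}+O(1).
\end{equation}
Together with \eqref{QM} and \eqref{sonic}, this is \eqref{logQ}.

\emph{Step 2: the small amplitude end.} We have $H(0,A,\iota)=A(A-1)$ and $\partial_yH(0,1,0)=-1/3$. Thus, near $(A,\iota)=(1,0)$, the root $y_*$ is $A-1$ times a positive analytic function. The substitution $y=y_*t$ shows that $M$ is $(A-1)^{3/2}$ times a positive analytic function. Hence $Q'>0$ for small $A-1$, uniformly in small $\iota$.

\emph{Step 3: the remaining speeds.} For $A$ in a compact subset of $(1,4/3)$ and small $\iota$, the root $y_*$ is simple, so $M$ is smooth in $(A,\iota)$. At $\iota=0$ the integral is elementary:
\[
M=4(A-1)\Big(R+\big(\tfrac43-A\big)\ell\Big),\qquad R=2\sqrt{A(A-1)},\qquad \ell=\operatorname{artanh}\frac R{2A-4/3}.
\]
Using $d\ell/dA=(2-A)/(R(\frac43-A))$, we find
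\begin{equation}\label{Astar}
\partial_AM=7R-4\big(2A-\tfrac73\big)\ell.
\end{equation}
This is positive for $A\le7/6$. On $(7/6,4/3)$, both $\ell$ and $(2A-7/3)/R$ are positive with positive derivative, and $\ell\to\infty$ as $A\to4/3$. So \eqref{Astar} has a unique zero $A_*$, which is simple. Combining this with Steps 1 and 2 proves the second assertion, and also that $c_*^2-K\to A_*$.
\end{proof}

\section{Spectral analysis of the linearized equations}\label{S3}

\subsection{Splitting of the spatial exponents}
The equation $\cL Y=\lambda Y$ is a first-order system for $(\tilde n,\tilde u,\tilde\phi,\partial_x\tilde\phi)$, where $\tilde\phi=(-\partial_x^2+N)^{-1}\tilde n$. Its limit as $|x|\to\infty$ has solutions proportional to $e^{-\nu x}$, where $\nu$ is one of the four roots of
\begin{equation}\label{disp}
(\lambda+c\nu)^2=K\nu^2+\frac{\nu^2}{1-\nu^2}.
\end{equation}

\begin{lemma}\label{Lsplit}
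Let $0<\beta<\kappa$ and $\eta_\beta=\beta\big(c-\sqrt{K+(1-\beta^2)^{-1}}\big)>0$. If $\oRe\lambda>-\eta_\beta$, then one root $\nu_1$ of \eqref{disp} has real part greater than $\beta$, and the other three have real part less than $\beta$.
\end{lemma}

\begin{proof}
The function $p(z)=(|z|+\oRe z)/2$ is subadditive, and $p(z^2)=(\oRe z)^2$. Let $\oRe\nu=\beta$ and $t=\oRe(1-\nu^2)\ge1-\beta^2$. Then
\[
2p\Big(\frac{\nu^2}{1-\nu^2}\Big)=\frac{|\nu|^2}{|1-\nu^2|}+\frac t{|1-\nu^2|^2}-1\le\frac{|\nu|^2+1-t}t=\frac{2\beta^2}t\le\frac{2\beta^2}{1-\beta^2}.
\]
Applying $p$ to \eqref{disp} gives $\oRe\lambda\le-\eta_\beta$. So no root crosses the line $\oRe\nu=\beta$ while $\oRe\lambda>-\eta_\beta$. At $\lambda=0$ the roots are $\kappa,0,0,-\kappa$.
\end{proof}

For any $\beta\in(0,1)$, the number $\nu=\beta$ solves \eqref{disp} at $\lambda=-\eta_\beta$. This point therefore lies in the essential spectrum on $(L^2_\beta)^2$, and it is nonnegative if $\beta\ge\kappa$.

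\subsection{The Evans function}
For $\oRe\lambda>-\eta_\beta$, let $\mathbf v$ be the eigenvector of the limiting system for $\nu_1$, with first component $1$. Let $Y^+$ be the solution of the first-order system with $e^{\nu_1x}Y^+\to\mathbf v$ as $x\to+\infty$. The Evans function is defined by
\begin{equation}\label{Evans}
\lim_{x\to-\infty}e^{\nu_1x}Y^+=D(\lambda,c)\,\mathbf v.
\end{equation}
It is analytic in $\lambda$, jointly continuous in $(\lambda,c)$, and real for real $\lambda$. We use the following facts from \cite[Section 3]{BK}; see also \cite{PW92}.
\begin{enumerate}
\item[(E1)] On $(L^2_\beta)^2$, the spectrum of $\cL$ in $\oRe\lambda>-\eta_\beta$ is the zero set of $D$. Each zero is an eigenvalue whose algebraic multiplicity equals its order. On $(L^2)^2$, the spectrum consists of $i\mathbb R$ and the eigenvalues $\pm\lambda$ with $\oRe\lambda>0$ and $D(\lambda,c)=0$.
\item[(E2)] For all $c\in(\mathsf V,c_K)$ we have $D(0,c)=\partial_\lambda D(0,c)=0$, and $\partial_\lambda^2D(0,c)$ has the sign of $Q'(c)$, zero included. At $\lambda=0$, $Y^+$ is a nonzero multiple of $\partial_x(n_c,u_c,\phi_c,\partial_x\phi_c)$.
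\item[(E3)] For each $K$ and all $c$ sufficiently near $\mathsf V$, the only zero of $D$ in $\oRe\lambda\ge0$ is the origin, and $D>0$ for large real $\lambda$.
\end{enumerate}
The weighted part of (E1) is stated in \cite{BK} for small waves. Its proof uses smallness only to obtain the splitting of the exponents, which Lemma \ref{Lsplit} provides for all waves. It is also shown in \cite[Section 6]{BK} that $\cL$ generates a $C_0$-semigroup on $(L^2_\beta)^2$ for every $c$.

We need two further results, whose proofs occupy the next section.

\begin{proposition}\label{Phigh}
Let $K>0$, let $I\subset(\mathsf V,c_K)$ be compact, and let $0<\beta<1$. There are $\Lambda,C>0$ such that $\lambda-\cL$ is invertible on $(L^2_\beta)^2$, with $\|(\lambda-\cL)^{-1}\|\le C$, whenever $c\in I$, $\oRe\lambda\ge0$ and $|\lambda|\ge\Lambda$.
\end{proposition}

\begin{proposition}\label{Pimag}
Let $K$ be sufficiently large. For every $c\in(\mathsf V,c_K)$, we have $D(i\omega,c)\ne0$ for all real $\omega\ne0$, and the zero of $D(\cdot,c)$ at the origin has order at most three.
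\end{proposition}

\section{Estimates uniform in the eigenvalue parameter}\label{S4}

\subsection{The resolvent for large eigenvalue parameter}
\begin{proof}[Proof of Proposition \ref{Phigh}]
Write $\cL=\cL_0+\mathcal K$, where $\cL_0Y=-\partial_x(LY)$. Since $N\ge1>\beta^2$, the Lax-Milgram lemma shows that $(-\partial_x^2+N)^{-1}$ maps $H^{-1}_\beta$ boundedly into $H^1_\beta$. Thus $\mathcal K$ and $\mathcal K\cL_0$ extend to bounded operators on $(L^2_\beta)^2$, and $\cL_0$ generates a $C_0$-semigroup.

Let $S=\operatorname{diag}(Kv,\rho)$. The matrix $SL$ is symmetric, with negative trace and determinant $Kv^2a>0$, so it is uniformly negative definite. Put $\varpi=\exp(2\beta x+C_0\int_{-\infty}^x|\partial_x\rho|)$, which is comparable to $e^{2\beta x}$. Integration by parts gives
\[
2\oRe\int\varpi\,\overline Y^TS\cL_0Y\,dx\le\int(\partial_x\varpi)\,\overline Y^TSLY\,dx+C\int\varpi|\partial_x\rho||Y|^2dx.
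\]
For large $C_0$, the right side is at most a negative constant times $\int\varpi|Y|^2dx$. Hence $e^{t\cL_0}$ decays exponentially, and $(\lambda-\cL_0)^{-1}$ is bounded on $\oRe\lambda\ge0$. Consequently
\[
\mathcal K(\lambda-\cL_0)^{-1}=\lambda^{-1}\big(\mathcal K+\mathcal K\cL_0(\lambda-\cL_0)^{-1}\big)=O(|\lambda|^{-1}),
\]
and a Neumann series completes the proof. All constants are uniform for $c\in I$.
\end{proof}

\subsection{Reformulation of the eigenvalue problem}
For the rest of this section, $\lambda=i\omega$ with $\omega\in\mathbb R$. We write $\ip{z_1}{z_2}=\oRe(\bar z_1z_2)$. From the components of $Y^+$, define
\[
\xi=\frac1\rho\int_x^\infty\tilde n,\qquad \zeta=\frac1N\int_x^\infty N\tilde\phi,\qquad P=-N\partial_x\zeta,\qquad \Psi=-\lambda\int_x^\infty\rho\xi.
\]
Thus $\xi$ and $\zeta$ are the displacements of the ions and the electrons. These four functions tend to zero as $\tau\to-\infty$, and they satisfy (Appendix \ref{A1})
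\begin{equation}\label{lag}
\zeta'=bP,\qquad P'=N(\zeta-\xi),\qquad a\xi'=P-\lambda(2c\xi-\Psi),\qquad \Psi'=-\lambda\xi.
\end{equation}
At $\lambda=0$, (E2) shows that $(\zeta,P,\xi,\Psi)$ is a nonzero multiple of $(1-1/N,E,q,0)$.

Put $d=\zeta-\xi$ and $s=c\xi-\Psi$. Then
\[
P'=Nd,\qquad d'=bP-\xi',\qquad s'=c\xi'+\lambda\xi,\qquad a\xi'=P-\lambda(c\xi+s).
\]
The coefficients are even in $\tau$. Differentiation now shows that the two quantities
\begin{gather*}
\mathcal B=P(\tau)d(-\tau)+P(-\tau)d(\tau)+\lambda\big(\xi(\tau)s(-\tau)+\xi(-\tau)s(\tau)\big),\\
\oIm(\bar Pd)-\omega\ip\xi s
\end{gather*}
are constant. The second is zero, by decay. By \eqref{Evans} and $\oRe\nu_1>0$, the vector $e^{\nu_1x}(\zeta,P,\xi,\Psi)$ has a limit as $x\to+\infty$, and it tends to $D$ times that limit as $x\to-\infty$. Comparing $\mathcal B$ at $\tau=0$ with $\mathcal B$ at infinity, we obtain
\begin{equation}\label{crestD}
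(Pd+\lambda\xi s)\big|_{\tau=0}=\mathcal N(\lambda)\,D(\lambda,c),
\end{equation}
where $\mathcal N$ is continuous.

At $\tau=0$ let
\[
X_1=2c\lambda\xi-P,\qquad X_2=2\lambda s-P,\qquad X_3=4c\lambda\zeta-2\lambda\Psi-P.
\]
Expanding the products gives
\begin{equation}\label{XD}
PX_3+X_1X_2=4c\lambda(Pd+\lambda\xi s)
\end{equation}
and
\begin{align*}
\oRe(\bar PX_3+\bar X_1X_2)&=-4c\omega\big(\oIm(\bar Pd)-\omega\ip\xi s\big)=0,\\
\oIm(\bar PX_3)&=4c\omega\big(\ip\zeta P-\tfrac1{2c}\ip\Psi P\big),\\
\oIm(\bar X_1X_2)&=4c\omega\big(\tfrac1{2c}\ip\Psi P-\ip{\lambda\xi}\Psi\big).
\end{align*}
It follows that
\begin{equation}\label{GG}
|PX_3|^2-|X_1X_2|^2=16c^2\omega^2G_1G_2,
\end{equation}
where
\[
G_1=\ip\zeta P-\ip{\lambda\xi}\Psi,\qquad G_2=\ip\zeta P+\ip{\lambda\xi}\Psi-\tfrac1c\ip\Psi P.
\]
Our task is to show that $G_1$ and $G_2$ are positive.

\subsection{The virial estimate}
We work on $\tau\le0$. Let $\sigma=\sqrt K\rho$ and $a_\pm=c\pm\sigma$, so that $a=a_+a_-$ and $\sigma'=\sigma n_c\gamma$. The function $f=a_+\xi-\Psi$ is a characteristic variable for the slow acoustic family. We subtract from the solution the multiple $z=f/(a_+q)$ of the translation mode, and set
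\begin{gather*}
\sx=\xi-qz=\frac\Psi{a_+},\qquad \spp=P-Ez,\qquad \se=\frac\zeta{1+\delta}-qz,\qquad \sh=\spp-\mu\se,\\
\su=aqz',\qquad \sw=\spp-\lambda f,\qquad \sr=\sw+\alpha\Psi,\qquad \alpha=\frac{n_c\mu}{2a_+}.
\end{gather*}
These variables satisfy the exact equations (Appendix \ref{A2})
\begin{equation}\label{red}
\begin{aligned}
\su&=\sw+a_-\sigma'\sx,&\qquad \se'&=\gamma\se+b_1\sh-\su/a,\\
\sh'&=N(\se-\sx)-\mu b_1\sh,& \spp'&=N\big((1+\delta)\se-\sx\big)-\gamma\su,\\
\Psi'+\frac\lambda{a_+}\Psi&=\frac{\sw-\spp}{a_+},& \sr'+\frac\lambda{a_-}\sr&=\spp'+\gamma\Big(1+\frac{n_c}2\Big)(\sw-\spp)+\alpha'\Psi.
\end{aligned}
\end{equation}
Here $\lambda$ occurs only in two terms, and these do not affect $|\Psi|$ or $|\sr|$. For this reason the next estimate holds at all frequencies.

\begin{lemma}\label{Lvir}
There is an absolute constant $\eta>0$ such that, for all sufficiently large $K$, all $c\in(\mathsf V,c_K)$ and all $\omega\ne0$,
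\[
\ip\zeta P>\eta\big(|P|^2+|\sw|^2+|\Psi|^2\big)\qquad\text{at }\tau=0.
\]
\end{lemma}

\begin{proof}
Let $Z=(\se,\sh,\sr,\Psi)$. Constants in this proof are independent of $K,c,\omega,\tau$. The symbol $\approx$ means equality up to $O(\ep y|Z|)$ for linear expressions, and up to $O(\ep y|Z|^2)$ for quadratic ones. We use Lemma \ref{Lprof} throughout.

\emph{Step 1: an exact identity.} Let
\[
J=E(\zeta-\xi)-\delta qP=q\big(\mu(\se-\sx)-\delta\sh\big).
\]
Since $(\delta q)'=bE-q'$ and $E'=N\delta q$, \eqref{lag} gives
\[
J'=q'(P-a\xi')=\lambda q'(2cqz+a_-\sx).
\]
Using $\lambda f=\spp-\sw$, we deduce
\[
\ip zJ'=\gamma\ip\su{\se-\sx}-\frac\delta a\ip\su\sh-\frac{\gamma a_-}{a_+}\ip\sx{\spp-\sw}.
\]
Define
\[
F_0=\ip zJ+\frac\mu2|\se|^2-\delta\ip\se\sh-\frac\gamma{2N}|\sh|^2.
\]
We differentiate using \eqref{red} and \eqref{ids}. The terms $\ip\su\se$ and $\ip\su\sh$ cancel. The coefficient of $\ip\se\sh$ is $\mu b_1-\delta'-\delta\gamma+\delta\mu b_1-\gamma=0$. What remains is
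\begin{equation}\label{F0}
\begin{split}
F_0'={}&\frac m2|\se|^2+\Big(\frac{b_1m}N-\frac12\Big(\frac\gamma N\Big)'\Big)|\sh|^2\\
&+\frac{2\sigma\gamma}{a_+}\ip\sx{\spp-\sw}-m\ip\sx\se-\gamma a_-\sigma'|\sx|^2.
\end{split}
\end{equation}
No factor $1/a$ is left. The function $(\gamma/N)'$ is not uniformly bounded, but it is nonpositive. The last two terms of \eqref{F0} are $\approx0$.

\emph{Step 2: an acoustic energy.} Put $\ep_1=1/(c+\sqrt K)$. Since $\alpha$ and $\alpha'$ are $O(\ep y)$, \eqref{red} gives $\su\approx\sw\approx\sr$ and
\begin{gather*}
\spp'\approx(1+\delta)\se-\ep_1\Psi-\gamma\sr,\qquad
\sr'+\frac\lambda{a_-}\sr\approx(1+\delta)\se-\ep_1\Psi-\gamma\spp,\\
\Psi'+\frac\lambda{a_+}\Psi\approx\ep_1(\sr-\spp),\qquad a\se'\approx\mu\se+ab_1\sh-\sr.
\end{gather*}
Define
\[
T=|\sr|^2+|\Psi|^2-|\spp|^2+a(1+\delta)|\se|^2+\frac y2|\sh|^2.
\]
In $T'$, the terms displayed above that contain $\ep_1$ or $\sr$ cancel. The coefficient of $\ip\se\sh$ is $2ab-2(1+\delta)+y=O(\ep^2y)$. Hence
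\begin{equation}\label{Tp}
T'\approx\big(a(1+\delta)\big)'|\se|^2+\gamma y\big(\tfrac12-ab_1\big)|\sh|^2,
\end{equation}
and the coefficient of $|\se|^2$ is nonpositive.

\emph{Step 3: coercivity.} Let $\varsigma=2\sqrt K\ep_1\le1$ and
\[
F_1=F_0+\frac\mu{2A}\big(\varsigma|\Psi|^2-T\big).
\]
By \eqref{red}, $(|\Psi|^2)'=-2\ip\sx{\spp-\sw}$. Also $2\sigma\gamma/a_+-\varsigma\mu/A=O(y)$ and $\sx=O(\ep|\Psi|)$. Therefore \eqref{F0} yields
\[
F_1'\ge\frac m2|\se|^2+b_1m|\sh|^2+\frac m{2A}\big(T-\varsigma|\Psi|^2\big)-\frac\mu{2A}T'-C\ep y|Z|^2.
\]
Since $\spp=\sh+\mu\se$ and $a(1+\delta)-\mu^2=a(1+\delta-a\gamma^2)\ge0$,
\[
T-\varsigma|\Psi|^2\ge|\sr|^2-|\sh|^2-2\mu|\se||\sh|.
\]
Up to errors $O(\ep^2)$, we have $Ab_1\ge1$, $1/A\ge3/4$, $\mu/A\le\gamma\le1/2$ and $m/y\ge1/6$. Moreover $a(\frac12-ab_1)\le1/(16b_1)$. So \eqref{Tp} gives
\[
\frac\mu{2A}T'\le\frac{\gamma^2y}{32Ab_1}|\sh|^2+C\ep y|Z|^2\le\frac{3m}{64}|\sh|^2+C\ep y|Z|^2.
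\]
Collecting terms,
\[
F_1'\ge m\Big(\frac12|\se|^2+\frac{21}{64}|\sh|^2-\frac12|\se||\sh|+\frac38|\sr|^2\Big)-C\ep y|Z|^2.
\]
As $\frac12|\se||\sh|\le\frac13|\se|^2+\frac3{16}|\sh|^2$, we conclude that
\begin{equation}\label{F1}
F_1'\ge\frac y{48}\big(|\se|^2+|\sh|^2+|\sr|^2\big)-C\ep y|Z|^2.
\end{equation}

To control $\Psi$, let $F_2=(\mu+y_*)T+2y|\sh|^2$. By $\mu'=-m$, \eqref{Tp} and \eqref{red},
\[
F_2'\le-\frac y6|\Psi|^2+C_3y\big(|\se|^2+|\sh|^2\big)+C\ep y|Z|^2
\]
with an absolute constant $C_3$. Fix $\eta=1/(96C_3)$, and then take $\ep$ small. By \eqref{F1}, the function $F=F_1-\eta F_2$ satisfies $F'\ge\eta_0y|Z|^2$ for some $\eta_0>0$.

\emph{Step 4: the value at the crest.} For fixed $c$ and $\omega$, the functions $qz$, $J/q$ and $Z$ are combinations of $\zeta,P,\xi,\Psi$ with bounded coefficients. Thus $F\to0$ as $\tau\to-\infty$. Since $\omega\neq0$, $\Psi$ is not identically zero on $\tau\le0$, and so $F(0)>0$.

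At $\tau=0$ we have $\mu=\gamma=0$, $\spp=\sh=P$ and $\sr=\sw$. Hence
\[
F_1(0)=\frac{-\delta}{1+\delta}\ip\zeta P,\qquad F_2(0)\ge y_*\big(|P|^2+|\sw|^2+|\Psi|^2\big).
\]
Finally, $-\delta=m/N$ at the crest, so $0<-\delta/(1+\delta)\le y_*$. The lemma follows.
\end{proof}

\subsection{Absence of nonzero imaginary zeros}
\begin{proof}[Proof of Proposition \ref{Pimag}]
Let $\omega\ne0$. At $\tau=0$ we have $\ip{\lambda\xi}\Psi=\ip{P-\sw}\Psi/a_+$. Since $1/a_+\le1/c\le\ep$, Lemma \ref{Lvir} gives, for large $K$,
\begin{equation}\label{Gpos}
G_j>\frac\eta2\big(|P|^2+|\sw|^2+|\Psi|^2\big),\qquad j=1,2.
\end{equation}
By \eqref{crestD}, \eqref{XD} and \eqref{GG},
\begin{equation}\label{lower}
4c|\omega|\,|\mathcal N(i\omega)|\,|D(i\omega,c)|\ge\frac{16c^2\omega^2G_1G_2}{|PX_3|+|X_1X_2|}>0.
\end{equation}
This proves the first assertion.

Now fix $c$ and let $\omega\to0$. At $\lambda=0$, the pair $(\xi,P)$ is a nonzero multiple of $(q,E)$, and $E$ vanishes at the crest. By analyticity in $\lambda$, the crest values of $P,X_1,X_2,X_3$ are $O(\omega)$. On the other hand, $|\Psi|=|\omega||\int_{-\infty}^0\xi\,d\tau|$ is bounded below by a positive multiple of $|\omega|$. Thus \eqref{Gpos} and \eqref{lower} bound $|D(i\omega,c)|$ below by a positive multiple of $|\omega|^3$.
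\end{proof}

\section{Instability of large amplitude solitary waves}\label{S5}

\begin{proof}[Proof of Theorem \ref{T1}]
Formula \eqref{logQ} is contained in Proposition \ref{Pmom}. Suppose that $Q'(c)<0$. Choose a compact interval $I\subset(\mathsf V,c_K)$ containing $c$ and a speed to which (E3) applies, and choose $\beta>0$ smaller than $\kappa$ throughout $I$. By Proposition \ref{Phigh} and (E1), $D$ does not vanish on $[\Lambda,\infty)\times I$. By (E3) and continuity it is positive there.

By (E2), $D(\lambda,c)<0$ for small $\lambda>0$. Hence $D(\cdot,c)$ has a positive zero. By (E1), this zero is an eigenvalue for every $\beta\in[0,\kappa)$.
\end{proof}

\section{Linear asymptotic stability in weighted spaces}\label{S6}

\begin{proof}[Proof of Theorem \ref{T2}]
Take $K_0$ so large that Propositions \ref{Pmom} and \ref{Pimag} apply. Put $\widetilde D=D/\lambda^2$, and let $j(c)$ be the number of its zeros in $\oRe\lambda>0$, counted with multiplicity. By Proposition \ref{Phigh}, the zeros in $\oRe\lambda\ge0$ are bounded, locally uniformly in $c$.

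For $c\ne c_*$, (E2) and Proposition \ref{Pimag} show that $\widetilde D$ has no zero on $i\mathbb R$. By the argument principle, $j$ is constant on $(\mathsf V,c_*)$ and on $(c_*,c_K)$. By (E3) it vanishes on the first interval. Since a zero in the open half-plane would persist under a change of $c$, also $j(c_*)=0$.

At $c=c_*$, (E2) and Proposition \ref{Pimag} show that $\widetilde D$ has a simple zero at the origin and no other imaginary zero. By Rouch\'e's theorem, $j(c)\le1$ for $c$ near $c_*$. Theorem \ref{T1} provides a positive zero for every $c>c_*$. Hence $j=1$ on $(c_*,c_K)$, and this zero is real and simple. Now (E1) gives (i)--(iii) and the description of the spectrum on $(L^2)^2$.

The restriction of $\cL$ to the Hilbert space $\ker\mathcal P$ generates a $C_0$-semigroup and has no spectrum in $\oRe\lambda\ge0$. Its resolvent is bounded on that half-plane, by continuity and Proposition \ref{Phigh}. Pr\"uss's theorem \cite{Pruss} states that these properties imply exponential decay, which is \eqref{decay}.
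\end{proof}

\section{Some remarks and open questions}\label{S7}

The hypothesis $K\ge K_0$ enters only through the uniqueness of the zero of $Q'$ and through Proposition \ref{Pimag}. For every $K>0$ and every $c$, the last paragraph of Section \ref{S6} shows that the semigroup decays exponentially on the complement of a finite-dimensional spectral subspace. The identities \eqref{GG}, \eqref{red} and \eqref{F0} also hold for every $K$.

We expect Theorem \ref{T2} to be true for all $K>0$, but we have not proved this. Our argument treats $\ip\Psi P$ and $\ip{\lambda\xi}\Psi$ as errors, using the large speed of the fast acoustic family. For small $K$ it seems necessary to exploit their signs as well.

The logarithm in \eqref{logQ} comes from the sonic point at a finite density, which is absent when $K=0$. Theorem \ref{T1} therefore does not decide between the differing numerical findings of \cite{HS} and \cite{BK} for the pressureless system.

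\section{Appendix}

\subsection{Derivation of \eqref{lag}}\label{A1}
Integrating the Poisson equation gives $\partial_x\tilde\phi=\rho\xi-N\zeta$. By definition $\zeta'=bP$ and $P=N(\tilde\phi-E\zeta)$. With $\partial_xE=\rho-N$, this yields $\partial_xP=\rho N(\xi-\zeta)$, which is the second equation.

Integrating the continuity equation gives $\rho\tilde u=cv\tilde n+\lambda\rho\xi$. Thus
\[
U:=\tilde u-c(\partial_xv)\xi=\lambda\xi+c\xi'.
\]
The momentum equation is $\lambda\tilde u-\partial_x(cv\tilde u)=-\partial_x(Kv\tilde n+\tilde\phi)$, and the profile satisfies $c^2v\partial_xv=E-K\partial_x\log\rho$. Using $\tilde n=-\partial_x(\rho\xi)$, we obtain
\begin{align*}
\lambda U+cU'&=-\partial_x(Kv\tilde n+\tilde\phi)+\xi\,\partial_x(c^2v\partial_xv)\\
&=Kv\,\partial_x(\rho\,\partial_x\xi)+N(\zeta-\xi)=(K\rho^2\xi')'+P'.
\end{align*}
Since $\Psi'=-\lambda\xi$, we have $U=(c\xi-\Psi)'$. Integration from $\tau=-\infty$ gives the third equation of \eqref{lag}.

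\subsection{Derivation of \eqref{red}}\label{A2}
From $\Psi'=-\lambda\xi$, $\xi=(f+\Psi)/a_+$ and $\lambda f=\spp-\sw$ we get the equation for $\Psi$. Next, $\xi=qz+\sx$ gives
\[
a\xi'=Ez+\su-a_-\lambda\xi-a_-\sigma'\sx,
\]
while \eqref{lag} gives $a\xi'=P-\lambda f-a_-\lambda\xi$. Comparing the two proves the formula for $\su$.

Let $z_1=\zeta/(1-1/N)$. Then $\se=q(z_1-z)$ and $\sh=P-Ez_1$, and $(1-1/N)'=bE$ implies $qz_1'=b_1\sh$. The equations for $\se,\sh,\spp$ follow from these relations together with $qz'=\su/a$, $P'=N(\zeta-\xi)$ and $E'=N\delta q$.

Finally, $f=a_+qz$ gives $f'=\su/a_-+(\gamma+\sigma'/a_+)f$. Hence
\[
\sw'+\frac\lambda{a_-}\sw=\spp'-\frac{\sigma'}{a_+}\lambda\Psi+\Big(\gamma+\frac{\sigma'}{a_+}\Big)(\sw-\spp).
\]
Add $\alpha$ times the equation for $\Psi$. Because $\alpha=n_c\gamma a_-/2$, we have
\[
\frac\alpha{a_-}-\frac\alpha{a_+}=\frac{\sigma'}{a_+},\qquad \frac{\sigma'+\alpha}{a_+}=\frac{n_c\gamma}2.
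\]
The first identity removes the term in $\lambda\Psi$, and the second gives the stated equation for $\sr$.

\end{document}
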